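\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\resample}{\textnormal{\textsc{Resample}}}
\newcommand{\estimate}{\textnormal{\textsc{Estimate}}}

\title{Ferromagnetic Order on the Nishimori Line\\ via Midpoint Resampling}
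\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random-bond Ising model on the \emph{Nishimori line} has been studied
for over forty years, and its ordered phase is the regime in which the toric
code can be decoded. Existing proofs of order count contours or paths in a
particular geometry, and cannot draw on the much better understood pure
ferromagnet. On the square lattice, the best bound we know of dates from 2002
and allows a fraction $0.0373$ of wrong bonds.

We prove that on \emph{every} graph or hypergraph, each averaged correlation
on the Nishimori line is at least the same correlation in the pure
ferromagnet, where a random coupling $K$ is replaced by
$\beta=-\frac12\log\E e^{-K}$. No larger $\beta$ is valid. It follows that the
square lattice is ordered, and the toric code is decodable, up to noise rate
$0.0449$. We also show that the coherent information of any stabilizer code is
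at least its R\'enyi-2 coherent information at an explicit higher noise rate.

The proofs rest on an estimator that first discards a correlated random part
of its data. Its error is then an \emph{exact} sample of the pure model.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

We study how much frustration a ferromagnet can tolerate. Let $V$ be a finite
set and let $B_1,\dots,B_m$ be subsets of $V$, for instance the edges of a
graph. For $\sigma\in\{\pm1\}^V$ and $B\subseteq V$, write
$\sigma_B=\prod_{v\in B}\sigma_v$. Given couplings $J\in\R^m$, let
$\av{\cdot}_J$ denote expectation under the distribution proportional to
$\exp(\sum_jJ_j\sigma_{B_j})$. The model is a \emph{pure ferromagnet} if the
couplings are fixed numbers $\beta_j\ge0$. It is \emph{on the Nishimori line}
\cite{Nis81} if they are independent real random variables $K_j$ with
\begin{equation}\label{eq:nish}
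\E f(-K_j)=\E\big[f(K_j)e^{-2K_j}\big]
\qquad\text{for all measurable }f\ge0.
\end{equation}
The main example is the \emph{$\pm J$ model} with disorder $p\in(0,1/2]$, where
$|K_j|=\frac12\log\frac{1-p}{p}$ and the sign is negative with probability $p$.
Another is a Gaussian whose mean equals its variance. These models are the
posterior distributions of decoding problems. In particular, the $\pm J$ model
on $\Z^2$ governs optimal decoding of the toric code \cite{DKLP02}.

The standard way to prove order is the \emph{Peierls argument}. In the $\pm J$
model, a fixed contour of length $\ell$ is at least half antiferromagnetic with
probability at most $z^\ell$, where $z=2\sqrt{p(1-p)}$. So the model is ordered
once $z$ is small enough to beat the number of contours. Horiguchi and Morita
\cite{HM82} used contours to prove order on $\Z^2$, and Dennis, Kitaev, Landahl
and Preskill \cite{DKLP02} obtained the range $p<0.0373$.\footnote{This figure
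uses the numerical value of the connective constant of $\Z^2$. Simulations put
the transition near $0.109$ \cite{HPP01}.} Dumer, Kovalev and Pryadko
\cite{DKP15} extended the counting to sparse quantum codes. On grids there are
also proofs by multiscale analysis and by averaging over paths
\cite{AMMSS18,GSp22}.

None of these arguments can take order in the pure ferromagnet as its input,
although the pure model has exact solutions, reflection positivity and a
random-cluster representation. The general inequalities available on the
Nishimori line compare two disordered models with each other \cite{MNC04}, or
bound correlations from \emph{above} \cite{AB20,PW20}. This leaves a basic
question: is there a conversion from disorder to temperature, independent of
the geometry, under which the disordered model is at least as ordered as the
pure one?

\paragraph{Our Results.}
We answer this question and determine the best conversion.

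\begin{theorem}\label{thm:main}
Let $K_1,\dots,K_m$ be independent and satisfy \eqref{eq:nish}, and let
$\beta_j=-\frac12\log\E e^{-K_j}$. For every $A\subseteq V$,
\[
\E\sqrt{1-\av{\sigma_A}_K^2}\;\le\;
\frac{1-\av{\sigma_A}_\beta}{1+\av{\sigma_A}_\beta},
\qquad\text{and hence}\qquad
\E\av{\sigma_A}_K\;\ge\;\frac{2\av{\sigma_A}_\beta}{1+\av{\sigma_A}_\beta}
\;\ge\;\av{\sigma_A}_\beta .
\]
\end{theorem}

For the $\pm J$ model the conversion reads $e^{-2\beta}=2\sqrt{p(1-p)}$, and
for Gaussian couplings it reads $\beta=\E K/4$. Any lower bound on correlations
in a pure model now transfers to the Nishimori line. Let
\[
p_0=\tfrac12\Big(1-\sqrt{2\sqrt2-2}\Big)=0.04491\ldots
\]

\begin{corollary}\label{cor:lattices}
With plus boundary conditions, the averaged magnetization of the $\pm J$ model
on the Nishimori line is bounded away from zero, uniformly in the volume, for
$p<p_0$ on $\Z^2$, for $p\le0.0917$ on the triangular lattice, and for
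$p\le0.101$ on $\Z^3$.
\end{corollary}

The same question appears in quantum error correction. The coherent
information $I_1$ of a noisy code is hard to compute, so its R\'enyi-2 analogue
$I_2$, which is a quantity of a pure spin model, is widely used as a proxy
\cite{FBAV24}. Lee and Moon \cite[Appendix~D]{LM24} point out that no general
theorem relates the two. Recent work explains why thresholds increase with the
R\'enyi index \cite{VCL26,YLJ26}, but bounds in that direction cannot certify
that a code is decodable. We prove one that can. For a distribution $\mu$, let
$\mu^\sharp$ be the distribution proportional to $\sqrt\mu$.

\begin{theorem}\label{thm:codes}
Consider a stabilizer code with $k$ logical qubits. Let $\mu$ be the error
distribution of independent depolarizing noise with rates at most $3/4$, or of
independent bit and phase flips. Then $I_1(\mu)\ge I_2(\mu^\sharp)$, and optimal
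decoding under $\mu$ succeeds with probability at least $2^{I_2(\mu^\sharp)-k}$.
\end{theorem}

\begin{corollary}\label{cor:toric}
Fix $0<p<p_0$. Optimal decoding of independent bit flips of rate $p$ fails with
probability
\begin{enumerate}
\item\label{it:toric} $e^{-\Omega(L)}$ for the $L\times L$ toric code;
\item\label{it:selfdual} $o(1)$ for every sequence of CSS codes of growing
length and bounded $k\ge1$ in which the $X$- and $Z$-stabilizers form the same
binary code $C_0$, and the permutation automorphisms of $C_0$ act transitively
on the qubits and irreducibly on $C_0^\perp/C_0$.
\end{enumerate}
\end{corollary}

Irreducibility is automatic when $k=1$, as for concatenated Steane codes. No
assumption is made on check weights or distance. The bounds concern optimal
decoding, and we claim nothing for minimum-weight decoding.

Our last application has continuous noise. Garban and Sep\'ulveda \cite{GSe24}
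studied when the Gaussian free field on $\Z^2$ can be recovered from its values
modulo one. They proved a phase transition and related it to the roughening of
the integer-valued field. In Theorem~\ref{thm:gff} we show that on every graph
these two transitions are within a factor of four in inverse temperature.

\paragraph{Main Technical Contribution: Exact Simulation of the Pure Model.}
The discrete results come from one statement about inference over finite
abelian groups. A \emph{channel} on such a group $G$ is a family of probability
densities $w(\cdot\mid g)$, $g\in G$, with respect to a common measure.

\begin{definition}\label{def:adm}
A channel is \emph{admissible} if for each $a\in G$ there are a number
$z(a)\ge0$ and a Markov kernel $R_a$ on the outputs with the following property.
For every $g\in G$, the measure with density
$\sqrt{w(\cdot\mid g)\,w(\cdot\mid g+a)}$ equals $z(a)$ times the image of
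$w(\cdot\mid g)$ under $R_a$.
\end{definition}

Informally, someone who holds an output for an unknown input $g$ can turn it
into an output ``halfway'' between $g$ and $g+a$. Every binary-input channel is
admissible, and so is the depolarizing channel.

\begin{problem}[Group inference]\label{prob:inf}
We are given a finite abelian group $\Gamma$, homomorphisms
$\pi_j:\Gamma\to G_j$, and admissible channels $w_j$ on $G_j$, for
$j=1,\dots,m$. For an unknown $x\in\Gamma$, we observe $Y=(Y_1,\dots,Y_m)$ with
independent $Y_j\sim w_j(\cdot\mid\pi_jx)$. The task is to estimate $x$.
\end{problem}

The \emph{pure model} of an instance is the distribution $\nu$ on $\Gamma$ with
$\nu(c)$ proportional to $\prod_jz_j(\pi_jc)$. For a coset $T$ of a subgroup of
$\Gamma$, let $P_T$ be the law of $Y$ when $x$ is uniform in $T$. Let
$\BC(P,Q)=\int\sqrt{dP\,dQ}$ be the Bhattacharyya coefficient.

\begin{theorem}\label{thm:tool}
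Every instance of Problem~\ref{prob:inf} has the following properties.
\begin{enumerate}
\item\label{it:exact} There is a randomized estimator $\hat x$ such that, for
every $x\in\Gamma$, the error $\hat x-x$ has law exactly $\nu$.
\item\label{it:coset} For every subgroup $H\le\Gamma$ and all cosets $T,T'$ of
$H$,
\[
\BC(P_T,P_{T'})\le\frac{\nu(T'-T)}{\nu(H)} .
\]
\end{enumerate}
\end{theorem}

The point of the second statement is its denominator. The classical union bound
gives the total weight of the coset $T'-T$. Here that weight is divided by the
total weight of $H$, which is usually exponential in the volume. We also show
that the resulting conversion cannot be improved for any law of the disorder.

\begin{theorem}\label{thm:lb}
Let $K$ satisfy \eqref{eq:nish} and let $\beta'>-\frac12\log\E e^{-K}$. There is
a sequence of finite multigraphs with vertices $s,t$ on which
$\av{\sigma_s\sigma_t}_{\beta'}\to1$, while $\E\av{\sigma_s\sigma_t}_K\to0$ when
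the couplings are independent copies of $K$.
\end{theorem}

\paragraph{Key Technique: Midpoint Resampling.}
It is well known that two replicas of a disordered model, weighted by the
square of the partition function, reduce to a pure model. This is how R\'enyi-2
quantities are computed \cite{FBAV24}. Nishimori \cite{Nis26} recently gave a
correlated disorder whose correlations on the Nishimori line are exactly those
of the pure Ising model. Such identities change the law of the disorder, so by
themselves they say nothing about independent couplings.

We observe that the squared law can be \emph{produced from} independent
disorder by an observer who does not know the planted configuration. The
observer draws a configuration of the pure model and resamples the couplings on
its domain walls. This can only lose information, so the independent model is
at least as easy to decode as the squared one.

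The algebra is a change of variables from two replicas to their difference and
their midpoint. It is close to Ginibre's duplicated variables \cite{Gin70}. For
Gaussians on lattices it is the rotation identity used by Aggarwal, Dadush,
Regev and Stephens-Davidowitz \cite{ADRS15} and by Regev and Stephens-Davidowitz
\cite{RS17}.

\paragraph{Related Problems.}
When all of $x$ must be recovered, $H$ is trivial, and our bounds reduce to the
classical Bhattacharyya and cutoff-rate bounds (see \cite{Gal65}). Much more is
known in that case, including comparisons with erasure channels
\cite{HSS21,Sharp26}. Khodaiemehr and Feng \cite{KF26} use the distribution
$\mu^\sharp$ and weight enumerators to bound the coherent information of
stabilizer codes from above. A spin correlation, or a logical qubit of a
degenerate code, is governed by the \emph{difference} between the entropies of
two nested codes. Both entropies grow with the volume, so a separate bound on
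each does not show that their difference is small.

\paragraph{Organization.}
Section~\ref{sec:overview} sketches the ideas, and Section~\ref{sec:prelim}
fixes notation and recalls the union bound. Section~\ref{sec:tool} proves
Theorem~\ref{thm:tool}. We apply it to spin systems in
Section~\ref{sec:ising}, proving Theorem~\ref{thm:main} and
Corollary~\ref{cor:lattices}, and to quantum codes in Section~\ref{sec:codes},
proving Theorem~\ref{thm:codes} and Corollary~\ref{cor:toric}.
Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}, and Section~\ref{sec:gff}
treats the Gaussian free field.

\section{Overview of techniques}\label{sec:overview}

We describe the argument for the $\pm J$ model on a graph.

\paragraph{The Framework.}
By a gauge transformation, the model is an inference problem. There are hidden
spins $x$, and for each edge we see the product of its two spins, flipped with
probability $p$. The Gibbs measure is the posterior law of $x$. The posterior
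mean is the best estimator, so to prove order it is enough to exhibit any good
estimator. We may therefore choose one that is easy to analyze.

\paragraph{The Estimator.}
Write the likelihood of the data $y$ as $\psi_x(y)^2$. A sample from the
posterior is hard to analyze because of the normalization
$\sum_{x'}\psi_{x'}(y)^2$, which is a random partition function. Suppose that we
sample $\hat x$ with probability $\psi_{\hat x}(y)/\Psi(y)$ instead, where
$\Psi=\sum_{x'}\psi_{x'}$. If the data had density proportional to $\psi_x\Psi$,
the normalization would cancel. The probability of $\hat x$ would then be
proportional to $\sum_y\psi_x(y)\psi_{\hat x}(y)=z^\ell$, where $\ell$ is the
length of the domain walls between $x$ and $\hat x$. This is the pure Ising
model.

The density $\psi_x\Psi$ is a sum of terms $\psi_x\psi_{x'}$. Such a term is
$z^\ell$ times the law of the original data with the $\ell$ domain-wall edges
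replaced by fair coins. These edges depend only on the difference between $x$
and $x'$. So we can choose the difference ourselves, from the pure model, and
overwrite its domain walls without knowing $x$.

\paragraph{Optimality.}
A bundle of $d$ parallel edges transmits the wrong sign with probability
$z^{d+o(d)}$ under disorder, and with probability about $e^{-2\beta d}$ in the
pure model. A long chain of bundles detects any gap between these exponents.

\section{Preliminaries}\label{sec:prelim}

We use the following standard consequence of the data processing inequality for
the Hellinger distance.

\begin{fact}\label{fact:dp}
If $P',Q'$ are the images of probability measures $P,Q$ under one Markov kernel,
then $\BC(P,Q)\le\BC(P',Q')$.
\end{fact}

We write $\Ent$ for Shannon entropy and $\Ent_2$ for R\'enyi entropy of order
two, both in bits.

Fix an instance of Problem~\ref{prob:inf}. Let $z_j(a)$ and $R_{j,a}$ be the
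numbers and kernels of Definition~\ref{def:adm} for the channel $w_j$. For
$x,c\in\Gamma$ and $T\subseteq\Gamma$, define
\[
\psi_x(y)=\prod_j\sqrt{w_j(y_j\mid\pi_jx)},\qquad
\Psi_T=\sum_{x\in T}\psi_x,\qquad
z(c)=\prod_jz_j(\pi_jc),\qquad
z(T)=\sum_{c\in T}z(c).
\]
Thus $\nu(T)=z(T)/z(\Gamma)$. Comparing total masses in
Definition~\ref{def:adm} gives
\begin{equation}\label{eq:overlap}
\int\psi_x\psi_{x+c}=z(c)\qquad\text{for all }x,c\in\Gamma .
\end{equation}
In particular $z(0)=1$, so $z(H)\ge1$ for every subgroup $H$. If $T,T'$ are
cosets of $H$, each element of the coset $T'-T$ is the difference of exactly
$|H|$ pairs in $T'\times T$. Hence
\begin{equation}\label{eq:cosetoverlap}
\int\Psi_T\Psi_{T'}=|H|\,z(T'-T).
\end{equation}

\subsection{The Union Bound}

We first derive the classical bound in this notation, since our proof ends with
the same computation.

\begin{lemma}\label{lem:union}
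For cosets $T,T'$ of $H$, we have $\BC(P_T,P_{T'})\le z(T'-T)$.
\end{lemma}

\begin{proof}
The density of $P_T$ is $|H|^{-1}\sum_{x\in T}\psi_x^2\le|H|^{-1}\Psi_T^2$, and
similarly for $T'$. Now apply \eqref{eq:cosetoverlap}.
\end{proof}

The proof replaces a probability density by the function $|H|^{-1}\Psi_T^2$,
whose integral is $z(H)$. We will see that one may normalize this function and
still obtain an upper bound.

\section{Simulating the pure model}\label{sec:tool}

This section proves Theorem~\ref{thm:tool}. Section~\ref{sec:adm} checks that
the channels we need are admissible. Section~\ref{sec:resample} gives the
resampling procedure and computes the law of its output.
Sections~\ref{sec:est} and~\ref{sec:coset} derive the two parts of the theorem.

\subsection{Admissible Channels}\label{sec:adm}

For $a=0$, Definition~\ref{def:adm} holds with $z(0)=1$ and the identity kernel.
So we only consider $a\neq0$.

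\begin{lemma}\label{lem:binary}
Every channel on a group of order two is admissible.
\end{lemma}

\begin{proof}
Here $\{g,g+a\}$ is the whole group, so the function
$\sqrt{w(\cdot\mid g)w(\cdot\mid g+a)}$ does not depend on $g$. Let $z(a)$ be its
integral. If $z(a)>0$, let $R_a$ ignore its input and sample from this function,
normalized. If $z(a)=0$, any kernel will do.
\end{proof}

\begin{lemma}\label{lem:qary}
Let $\mu$ be a distribution on $G$ that is constant on $G\setminus\{0\}$ and
largest at $0$. Then the channel $w(y\mid g)=\mu(y-g)$ is admissible.
\end{lemma}

\begin{proof}
Let $q=|G|$. Write $\mu(0)=u^2$ and $\mu(y)=b^2$ for $y\ne0$, where $u\ge b\ge0$
and $u^2+(q-1)b^2=1$. If $b=0$, take $z(a)=0$. Otherwise let $U$ be the uniform
distribution on $G$. Then
\[
\sqrt{\mu(\cdot)\,\mu(\cdot-a)}=b(u-b)(\delta_0+\delta_a)+qb^2U,
\]
which has mass $z=b(2u+(q-2)b)$. Put $s=2b/(z(u+b))$. We have $s\le1$, because
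\[
(2u+(q-2)b)(u+b)=2u^2+qub+(q-2)b^2\ge2u^2+2(q-1)b^2=2 .
\]
So $h=\frac s2(\delta_0+\delta_a)+(1-s)U$ is a distribution. Since
$\mu=(u^2-b^2)\delta_0+qb^2U$, the measure $z\,(\mu*h)$ is
$b(u-b)(\delta_0+\delta_a)$ plus a multiple of $U$. It has mass $z$, so it equals
$\sqrt{\mu(\cdot)\mu(\cdot-a)}$. Let $R_a$ add an independent sample from $h$.
Translating by $g$ gives the required identity for every input.
\end{proof}

\subsection{Midpoint Resampling}\label{sec:resample}

The following procedure uses the instance and the observation, but not $x$.

\begin{algorithm}[H]
\KwData{a subgroup $H\le\Gamma$ and an observation $Y$}
\KwResult{a degraded observation $\tilde Y$}
Sample $c\in H$ with probability $z(c)/z(H)$, independently of $Y$\;
\For{$j=1,\dots,m$}{
Obtain $\tilde Y_j$ by applying $R_{j,\pi_jc}$ to $Y_j$, with fresh randomness\;
}
\Return $\tilde Y$\;
\caption{$\resample(H,Y)$}
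\end{algorithm}

\begin{lemma}\label{lem:resample}
If the hidden element is $x$, then the output of $\resample(H,Y)$ has density
$\psi_x\Psi_{x+H}/z(H)$.
\end{lemma}

\begin{proof}
Condition on a value $c$ with $z(c)>0$. The coordinates of $\tilde Y$ are
independent. By Definition~\ref{def:adm}, the density of $\tilde Y_j$ is
\[
\frac{\sqrt{w_j(\cdot\mid\pi_jx)\,w_j(\cdot\mid\pi_jx+\pi_jc)}}{z_j(\pi_jc)} .
\]
As each $\pi_j$ is a homomorphism, $\tilde Y$ has density
$\psi_x\psi_{x+c}/z(c)$. Multiply by $z(c)/z(H)$ and sum over $c\in H$. Terms
with $z(c)=0$ may be included, since for them $\psi_x\psi_{x+c}=0$ almost
everywhere by \eqref{eq:overlap}.
\end{proof}

\subsection{An Estimator with Pure Error}\label{sec:est}

We now resample with $H=\Gamma$ and decode using the square root of the
likelihood.

\begin{algorithm}[H]
\KwData{an observation $Y$}
\KwResult{an estimate $\hat x\in\Gamma$}
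$\tilde Y=\resample(\Gamma,Y)$\;
Sample $\hat x\in\Gamma$ with probability
$\psi_{\hat x}(\tilde Y)/\Psi_\Gamma(\tilde Y)$\;
\Return $\hat x$\;
\caption{$\estimate(Y)$}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:tool}(\ref{it:exact})]
By Lemma~\ref{lem:resample}, $\tilde Y$ has density
$\psi_x\Psi_\Gamma/z(\Gamma)$. So $\Psi_\Gamma(\tilde Y)>0$ almost surely and the
second step is well defined. Every $\psi_{x'}$ vanishes where $\Psi_\Gamma$ does.
Hence, by \eqref{eq:overlap},
\[
\Pr(\hat x=x+c)
=\int_{\Psi_\Gamma>0}\frac{\psi_x\Psi_\Gamma}{z(\Gamma)}\cdot
\frac{\psi_{x+c}}{\Psi_\Gamma}
=\frac{z(c)}{z(\Gamma)}=\nu(c).\qedhere
\]
\end{proof}

\subsection{Overlap between Cosets}\label{sec:coset}

For the second part we resample within the subgroup $H$.

\begin{proof}[Proof of Theorem~\ref{thm:tool}(\ref{it:coset})]
Average Lemma~\ref{lem:resample} over $x\in T$. It shows that the kernel
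$\resample(H,\cdot)$ maps $P_T$ to the law with density
\[
\frac1{|H|}\sum_{x\in T}\frac{\psi_x\Psi_T}{z(H)}=\frac{\Psi_T^2}{|H|\,z(H)} .
\]
The same kernel maps $P_{T'}$ to the law with density $\Psi_{T'}^2/(|H|z(H))$.
By Fact~\ref{fact:dp} and \eqref{eq:cosetoverlap},
\[
\BC(P_T,P_{T'})\le\frac1{|H|\,z(H)}\int\Psi_T\Psi_{T'}
=\frac{z(T'-T)}{z(H)}=\frac{\nu(T'-T)}{\nu(H)}.\qedhere
\]
\end{proof}

We record a consequence for entropy, which is used in Section~\ref{sec:codes}.

\begin{lemma}\label{lem:entropy}
If $x$ is uniform in $\Gamma$, then $\Ent(x+H\mid Y)\le\log_2(1/\nu(H))$.
\end{lemma}

\begin{proof}
Let $M=|\Gamma/H|$ and let $f_T$ be the density of $P_T$. Then $Y$ has density
$f=M^{-1}\sum_Tf_T$, and the posterior probability of $T$ is
$\rho_T=f_T(Y)/(Mf(Y))$. By Jensen's inequality,
$\Ent(\rho)=2\sum_T\rho_T\log_2\rho_T^{-1/2}\le\log_2(\sum_T\sqrt{\rho_T})^2$.
Applying Jensen's inequality again, now to the average over $Y$, gives
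\[
2^{\Ent(x+H\mid Y)}\le\E\Big(\sum_T\sqrt{\rho_T}\Big)^2
=\frac1M\sum_{T,T'}\BC(P_T,P_{T'})\le\frac1{\nu(H)} .
\]
The last step is Theorem~\ref{thm:tool}(\ref{it:coset}), together with
$\sum_{T'}\nu(T'-T)=1$.
\end{proof}

\section{Order on the Nishimori line}\label{sec:ising}

In this section we prove Theorem~\ref{thm:main} and
Corollary~\ref{cor:lattices}. We first recall the standard interpretation of the
Nishimori line as an inference problem.

\subsection{The Planted Model}

Let $\Gamma=\{\pm1\}^V$ and $G_j=\{\pm1\}$, written multiplicatively, and let
$\pi_j\sigma=\sigma_{B_j}$. Draw $\tau\in\Gamma$ uniformly and independently of
$K$, and observe $Y_j=\tau_{B_j}K_j$.

\begin{lemma}\label{lem:planted}
This is an instance of Problem~\ref{prob:inf}, and its pure model is the
ferromagnet with couplings $\beta_j=-\frac12\log\E e^{-K_j}\ge0$. Moreover, for
every $A\subseteq V$,
\[
\E[\tau_A\mid Y]=\tau_A\av{\sigma_A}_K
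\qquad\text{and}\qquad
\E\av{\sigma_A}_K=\E\av{\sigma_A}_K^2 .
\]
\end{lemma}

\begin{proof}
The channels are admissible by Lemma~\ref{lem:binary}. By \eqref{eq:nish}, the
measure $\lambda_j(dy)=e^{-y}\Pr(K_j\in dy)$ is invariant under $y\mapsto-y$.
Therefore, for $g=\pm1$, the variable $gK_j$ has density $w_j(y\mid g)=e^{gy}$
with respect to $\lambda_j$. It follows that
$z_j(-1)=\lambda_j(\R)=\E e^{-K_j}=e^{-2\beta_j}$, which is at most $1$ by the
Cauchy--Schwarz inequality. So $\nu(\sigma)$ is proportional to
$\prod_je^{\beta_j(\sigma_{B_j}-1)}$, which is the stated ferromagnet.

The posterior probability of $\sigma$ is proportional to
$\exp(\sum_jY_j\sigma_{B_j})$. Thus $\E[\tau_A\mid Y]=\av{\sigma_A}_Y$, and the
substitution $\sigma\mapsto\tau\sigma$ shows that
$\av{\sigma_A}_Y=\tau_A\av{\sigma_A}_K$. Finally,
\[
\E\av{\sigma_A}_K=\E\big[\tau_A\,\E[\tau_A\mid Y]\big]
=\E\big[\E[\tau_A\mid Y]^2\big]=\E\av{\sigma_A}_K^2.\qedhere
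\]
\end{proof}

\subsection{Comparison with the Ferromagnet}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $A=\emptyset$ is trivial. Otherwise $H=\{\sigma:\sigma_A=1\}$ is a
subgroup of index two. Let $f_+$ and $f_-$ be the densities of $P_H$ and
$P_{\Gamma\setminus H}$. Then $Y$ has density $(f_++f_-)/2$, and
$\E[\tau_A\mid Y]=(f_+-f_-)/(f_++f_-)$. By Lemma~\ref{lem:planted} and
Theorem~\ref{thm:tool}(\ref{it:coset}),
\[
\E\sqrt{1-\av{\sigma_A}_K^2}=\int\sqrt{f_+f_-}
\le\frac{\nu(\Gamma\setminus H)}{\nu(H)}
=\frac{1-\av{\sigma_A}_\beta}{1+\av{\sigma_A}_\beta}.
\]
Since $r^2\ge1-\sqrt{1-r^2}$ for $|r|\le1$, we obtain
\[
\E\av{\sigma_A}_K=\E\av{\sigma_A}_K^2
\ge\frac{2\av{\sigma_A}_\beta}{1+\av{\sigma_A}_\beta}\ge\av{\sigma_A}_\beta .
\]
The last step uses $0\le\av{\sigma_A}_\beta\le1$, where the lower bound is
Griffiths' first inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattices}]
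Let $V$ be a finite set of lattice sites. Plus boundary conditions are obtained
by taking $B_j$ to be the intersection of the $j$th edge with $V$, for every edge
that meets $V$. Theorem~\ref{thm:main} bounds the averaged magnetization at any
site from below by the pure one, at $e^{-2\beta}=2\sqrt{p(1-p)}$. The pure
magnetization decreases with the volume to the spontaneous magnetization, which
is positive for $\beta>\beta_c$. The condition $\beta>\beta_c$ is equivalent to
\[
p<\tfrac12\Big(1-\sqrt{1-e^{-4\beta_c}}\Big).
\]
We have $e^{-2\beta_c}=\sqrt2-1$ on $\Z^2$ \cite{Ons44,Yan52}, and
$e^{-4\beta_c}=1/3$ on the triangular lattice \cite{Hou50,BD12}. On $\Z^3$, the
infrared bound gives $\beta_c\le0.2528$ \cite{FSS76}. The right-hand side is then
$p_0$, $0.09175\ldots$, and more than $0.1011$, respectively.
\end{proof}

\section{Thresholds of stabilizer codes}\label{sec:codes}

This section proves Theorem~\ref{thm:codes} and Corollary~\ref{cor:toric}.
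Section~\ref{sec:syndrome} restates our tool for syndrome decoding.
Sections~\ref{sec:toric} and~\ref{sec:selfdual} then analyze the pure models of
the codes in the corollary.

\subsection{Syndrome Decoding}\label{sec:syndrome}

Let $H\le\Gamma\le G_1\times\dots\times G_m$, and let $\pi_j$ be the coordinate
maps. Let the error $e$ have independent coordinates $e_j\sim\mu_j$, where each
channel $w_j(y\mid g)=\mu_j(y-g)$ is admissible. A syndrome decoder is given the
coset $e+\Gamma$ and must find $e+H$.

\begin{lemma}\label{lem:syndrome}
Some decoder succeeds with probability $\nu(H)$. Moreover,
$\Ent(e+H\mid e+\Gamma)\le\log_2(1/\nu(H))$.
\end{lemma}

\begin{proof}
The decoder draws $Y$ uniformly from $e+\Gamma$. Then $x=Y-e$ is uniform in
$\Gamma$ and independent of $e$, so $Y=x+e$ is an observation in
Problem~\ref{prob:inf}. The decoder computes $\hat x=\estimate(Y)$ and returns
$Y-\hat x+H$. This is correct exactly when $\hat x-x\in H$, which has probability
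$\nu(H)$ by Theorem~\ref{thm:tool}(\ref{it:exact}).

The variable $Y$ determines $e+\Gamma$, and is independent of $e$ given this
coset. Also, given $Y$, the cosets $e+H$ and $x+H$ determine each other. So
$\Ent(e+H\mid e+\Gamma)=\Ent(x+H\mid Y)$, and Lemma~\ref{lem:entropy} applies.
\end{proof}

Identify Pauli operators on $n$ qubits, up to phase, with $\F_2^{2n}$. A
stabilizer code has a stabilizer $S$ and a normalizer $N\supseteq S$. The
syndrome of an error $e\sim\mu$ is $e+N$, and decoding succeeds when $e+S$ is
found. Suppose that the code is maximally entangled with a reference. After the
noise, the nonzero eigenvalues of the joint state are the probabilities of the
cosets of $S$. Those of the state of the $n$ qubits are $2^{-k}$ times the
probabilities of the cosets of $N$, each repeated $2^k$ times. The coherent
informations are therefore given by the standard formulas
\[
I_1(\mu)=k-\Ent(e+S\mid e+N),\qquad
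I_2(\mu)=k+\Ent_2(e+N)-\Ent_2(e+S).
\]

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
Take $\Gamma=N$ and $H=S$. For depolarizing noise, use one coordinate
$G_j=\F_2^2$ per qubit and Lemma~\ref{lem:qary}. For independent flips, use two
coordinates $G_j=\F_2$ per qubit and Lemma~\ref{lem:binary}.

Let $e',e''$ be independent samples from $\mu^\sharp$. For $c\in N$, the
probability that $e'+e''=c$ is proportional to
$\sum_y\sqrt{\mu(y)\mu(y+c)}$, which is $z(c)$ by \eqref{eq:overlap}. Hence
\[
I_2(\mu^\sharp)=k+\log_2\frac{\Pr(e'+e''\in S)}{\Pr(e'+e''\in N)}
=k+\log_2\nu(S).
\]
Both claims now follow from Lemma~\ref{lem:syndrome}.
\end{proof}

\subsection{The Toric Code}\label{sec:toric}

For bit flips on a CSS code, the undetectable errors form a code
$C\subseteq\F_2^n$, and the harmless ones form a subcode $C_0$ with
$\dim C/C_0=k$. We apply Lemma~\ref{lem:syndrome} with $\Gamma=C$ and $H=C_0$.
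The pure model gives $c\in C$ weight $z^{|c|}$, where $z=2\sqrt{p(1-p)}$ and
$|c|$ is the Hamming weight.

We pass to its random-cluster representation (see \cite{Gri06}). For a code $D$
and $\omega\subseteq[n]$, let $D(\omega)$ be the subcode of words supported in
$\omega$. Let $\mathcal L(\omega)$ be the image of $C(\omega)$ in $C/C_0$. For
$v>0$, let $\phi_v$ be the distribution on subsets of $[n]$ with
\[
\phi_v(\omega)\ \text{ proportional to }\ v^{|\omega|}\,|C(\omega)| .
\]
Put $v_p=z/(1-z)$ and $v_*=1/\sqrt2$. For $0<p<1/2$, the conditions $p<p_0$,
$z<\sqrt2-1$ and $v_p<v_*$ are equivalent.

\begin{lemma}\label{lem:fk}
Optimal decoding fails with probability at most $\phi_{v_p}(\mathcal L\ne0)$.
\end{lemma}

\begin{proof}
Give each pair $(c,\omega)$ with $c\in C(\omega)$ the weight
$z^{|\omega|}(1-z)^{n-|\omega|}$. Summing over $\omega$ gives $z^{|c|}$, and
summing over $c$ gives $(1-z)^nv_p^{|\omega|}|C(\omega)|$. After normalization,
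this is a coupling of $\nu$ and $\phi_{v_p}$. If $c\notin C_0$, then
$\mathcal L(\omega)\ne0$. So $1-\nu(C_0)\le\phi_{v_p}(\mathcal L\neq0)$, and
Lemma~\ref{lem:syndrome} finishes the proof.
\end{proof}

For the toric code we use the following known result on the pure model.

\begin{theorem}[\cite{BD12,DRT19}]\label{thm:decay}
Consider the random-cluster model on $[-R,R]^2\cap\Z^2$ with cluster weight $2$,
wired boundary conditions, and a fixed edge parameter $r$ with
$r/(1-r)<\sqrt2$. The origin is connected to the boundary with probability
$e^{-\Omega(R)}$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:toric}(\ref{it:toric})]
Here $C$ is the cycle space of the $L\times L$ torus, and $C_0$ is spanned by the
faces. If the spanning subgraph $\omega$ has $\kappa(\omega)$ components, then
$|C(\omega)|=2^{|\omega|-L^2+\kappa(\omega)}$. So $\phi_{v_p}$ is the
random-cluster model with cluster weight $2$ and $r/(1-r)=2v_p<\sqrt2$.

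Let $R=\lfloor L/2\rfloor-1$. Every cycle inside a box of radius $R$ is a sum of
faces. Hence, if $\mathcal L(\omega)\ne0$, some vertex is joined in $\omega$ to
the boundary of the box of radius $R$ around it. For each vertex this event is
increasing, so its probability is at most its probability in the wired box
\cite{Gri06}. By Theorem~\ref{thm:decay} and Lemma~\ref{lem:fk}, decoding fails
with probability at most $L^2e^{-\Omega(L)}$.
\end{proof}

\subsection{Self-Dual Codes with Symmetry}\label{sec:selfdual}

Now let $C=C_0^\perp$, as in Corollary~\ref{cor:toric}(\ref{it:selfdual}). No
exact solution is available. We combine duality with a sharp threshold, a
strategy used for planar random-cluster models in \cite{GG06,BD12}.

\begin{lemma}\label{lem:duality}
We have $\phi_{v_*}(\mathcal L=C/C_0)\le2^{k/2}/(1+2^{k/2})$.
\end{lemma}

\begin{proof}
Let $\bar\omega=[n]\setminus\omega$. The projection of a code $D$ to $\bar\omega$
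has $|D|/|D(\omega)|$ elements, and its dual is $D^\perp(\bar\omega)$. Therefore
\[
|D^\perp(\bar\omega)|=2^{n-|\omega|}\,|D(\omega)|/|D| .
\]
Apply this to $D=C_0$ and to $D=C$. Using $|C_0|=2^{(n-k)/2}$ and
$|\mathcal L(\omega)|=|C(\omega)|/|C_0(\omega)|$, we get
\[
|\mathcal L(\bar\omega)|=\frac{2^k}{|\mathcal L(\omega)|},\qquad
\phi_{v_*}(\bar\omega)=\frac{2^{k/2}}{|\mathcal L(\omega)|}\,\phi_{v_*}(\omega).
\]
So complementation exchanges the events $\mathcal L=C/C_0$ and $\mathcal L=0$,
and the first is $2^{k/2}$ times as likely as the second. They are disjoint
because $k\ge1$.
\end{proof}

\begin{theorem}[\cite{GG06}]\label{thm:gg}
There is an absolute constant $\gamma>0$ with the following property. Let $\phi$
be a strictly positive distribution on subsets of $[n]$ that satisfies
$\phi(\omega\cup\omega')\phi(\omega\cap\omega')\ge\phi(\omega)\phi(\omega')$, and
let $\mathcal A$ be an increasing event. Then the influences
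$\phi(\mathcal A\mid i\in\omega)-\phi(\mathcal A\mid i\notin\omega)$ are
nonnegative, and one of them is at least
$\gamma\,\phi(\mathcal A)(1-\phi(\mathcal A))\,(\log n)/n$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:toric}(\ref{it:selfdual})]
By Lemma~\ref{lem:fk}, it suffices to show that $\phi_{v_p}(\mathcal L\ne0)\to0$.
Suppose not. Along a subsequence, $k$ is constant and there is a nonzero class
$t\in C/C_0$ for which the increasing event $\mathcal A_t=\{t\in\mathcal L\}$ has
$\phi_{v_p}(\mathcal A_t)=\Omega(1)$.

Theorem~\ref{thm:gg} applies to each $\phi_v$, since
$C(\omega)+C(\omega')\subseteq C(\omega\cup\omega')$ and
$C(\omega)\cap C(\omega')=C(\omega\cap\omega')$. The automorphisms that fix $t$
preserve $\phi_v$ and $\mathcal A_t$. They form a subgroup of index at most $2^k$
in a transitive group, so each of their orbits has at least $n/2^k$ coordinates.
Hence at least $n/2^k$ coordinates share the largest influence.

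Adding a coordinate to $\omega$ multiplies its weight by $v$ or $2v$. So
$\phi_v(i\in\omega)$ is bounded away from $0$ and $1$, uniformly for
$v\in[v_p,v_*]$. The covariance of $\mathcal A_t$ and $\{i\in\omega\}$ is the
influence of $i$ times $\phi_v(i\in\omega)\phi_v(i\notin\omega)$. On this
interval we therefore have
\[
\frac{d\,\phi_v(\mathcal A_t)}{d\log v}
=\sum_i\mathrm{Cov}_{\phi_v}\big(\mathbf 1_{\mathcal A_t},\mathbf 1_{i\in\omega}\big)
\ge\Omega(\log n)\cdot\phi_v(\mathcal A_t)\big(1-\phi_v(\mathcal A_t)\big).
\]
Thus the log-odds of $\mathcal A_t$ grow by $\Omega(\log n)$ between $v_p$ and
$v_*$, and $\phi_{v_*}(\mathcal A_t)\to1$. By symmetry, the same holds for each of
the at most $2^k$ images of $t$. These images span $C/C_0$ by irreducibility. So
$\phi_{v_*}(\mathcal L=C/C_0)\to1$, which contradicts Lemma~\ref{lem:duality}.
\end{proof}

\section{Optimality of the conversion}\label{sec:lb}

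On a particular lattice, Theorem~\ref{thm:main} need not locate the transition:
on $\Z^2$ there is still a gap between $p_0$ and the numerical value $0.109$. In
this section we show that no better conversion holds on all graphs.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $\beta=-\frac12\log\E e^{-K}$. For an integer $d$, put
$\ell=\lceil e^{(\beta+\beta')d}\rceil$. Take a path of length $\ell$ from $s$ to
$t$, and replace each edge by $d$ parallel edges. For any couplings,
$\av{\sigma_s\sigma_t}$ is the product, over the bundles, of the hyperbolic
tangent of the total coupling. In the pure model, as $d\to\infty$,
\[
\av{\sigma_s\sigma_t}_{\beta'}=\tanh(d\beta')^\ell\ge1-2\ell e^{-2\beta'd}\to1 .
\]

Now let $S_d$ be the sum of $d$ independent copies of $K$. The function
$\theta\mapsto\E e^{-\theta K}$ is convex, and by \eqref{eq:nish} it is invariant
under $\theta\mapsto2-\theta$. So its minimum is attained at $\theta=1$ and equals
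$e^{-2\beta}$. The Cram\'er--Chernoff theorem \cite{Che52} then gives
$\Pr(S_d\le0)=e^{-2\beta d+o(d)}$. We have
$0\le\E\tanh S_d\le1-\Pr(S_d\le0)$, where the first inequality is
Lemma~\ref{lem:planted} for a single bundle. Therefore
\[
0\le\E\av{\sigma_s\sigma_t}_K=(\E\tanh S_d)^\ell
\le\exp\big(-e^{(\beta'-\beta)d+o(d)}\big)\to0.\qedhere
\]
\end{proof}

\section{Reconstructing the Gaussian free field}\label{sec:gff}

We finish by applying midpoint resampling to Gaussian noise. Take a finite
connected graph with a nonempty set of boundary vertices, and let $V$ be the set
of the other vertices. For $\varphi\in\R^V$, extended by zero to the boundary,
let $Q(\varphi)=\sum_{uv}(\varphi_u-\varphi_v)^2$, summed over the edges. The
\emph{Gaussian free field} at inverse temperature $\beta>0$ has density
proportional to $e^{-\beta Q/2}$ on $\R^V$. The \emph{integer-valued field} has
probabilities proportional to $e^{-\beta Q/2}$ on $\Z^V$.

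For a linear functional $f$ on $\R^V$, let $\Var^{\Z}_\beta(f)$ be its variance
under the integer-valued field. Let
\[
\mathrm{err}_\beta(f)=\E\,\Var\big(f(\varphi)\mid\varphi\bmod1\big)
\]
be the least mean square error in recovering $f(\varphi)$ from the fractional
parts of the Gaussian field $\varphi$.

\begin{theorem}\label{thm:gff}
On every such graph, for all $\beta>0$ and all linear $f$,
\[
\Var^{\Z}_\beta(f)\;\le\;\mathrm{err}_\beta(f)\;\le\;
\tfrac14\Var^{\Z}_{\beta/4}(f).
\]
\end{theorem}

So along any sequence of graphs, the error at a vertex stays bounded if the
integer-valued field has bounded variance there at $\beta/4$, and only if it does
at $\beta$. The new part is the upper bound.

\begin{proof}
Given $\varphi\bmod1=a$, the field $\varphi$ is a discrete Gaussian on the shifted
lattice $\Z^V+a$. Regev and Stephens-Davidowitz \cite{RS17} proved that the
covariance matrix of a discrete Gaussian on a shifted lattice dominates that on
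the lattice itself. This gives the lower bound.

For the upper bound, let $c$ be the integer-valued field at $\beta/4$,
independent of $\varphi$. Write
\[
\varphi-c/2=b+u,\qquad\varphi+c/2=b+u',\qquad b\in[0,1)^V,\quad u,u'\in\Z^V .
\]
The map $(\varphi,c)\mapsto(b,u,u')$ is a bijection, and it preserves the product
of Lebesgue and counting measure. By the parallelogram law,
\[
e^{-\beta Q(\varphi)/2}\,e^{-\beta Q(c)/8}
=e^{-\beta Q(b+u)/4}\,e^{-\beta Q(b+u')/4}.
\]
So, given $b$, the vectors $u$ and $u'$ are independent and identically
distributed. Since $\varphi=b+(u+u')/2$ and $c=u'-u$,
\[
\Var\big(f(\varphi)\mid b\big)=\tfrac12\Var\big(f(u)\mid b\big)
=\tfrac14\E\big[f(c)^2\mid b\big].
\]
The vector $b$ is a function of $\varphi\bmod1$ and of the independent variable
$c$. It therefore predicts $f(\varphi)$ no better than $\varphi\bmod1$ does. As
$c$ has mean zero,
\[
\mathrm{err}_\beta(f)\le\E\,\Var\big(f(\varphi)\mid b\big)
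=\tfrac14\Var^{\Z}_{\beta/4}(f).\qedhere
\]
\end{proof}

\end{document}
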